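\documentclass[10pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{conj}{Conjecture}
\newtheorem{rmk}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Nakajima's problem for convex bodies with a symmetry group of cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, with no smoothness assumption, that a convex body of constant width and constant brightness is a ball whenever its symmetry group acts on the unit sphere with cohomogeneity one. This is a special case of Nakajima's problem, which we do not solve in general. An analytic example shows that the classical umbilic argument cannot give this case.
\end{abstract}

\section{Introduction}

A convex body $K\subset\mathbb{R}^N$, $N\geq3$, is a compact convex set with nonempty interior. Its support function is
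$$h_K(\xi)=\max_{x\in K}\langle x,\xi\rangle,\qquad \xi\in\mathbb{S}^{N-1}.$$
The body has constant width if $h_K(\xi)+h_K(-\xi)$ does not depend on $\xi$. It has constant brightness if its orthogonal projections onto hyperplanes all have the same volume.

Each of these conditions is satisfied by many bodies other than balls. Whether they can hold together is a classical question of geometric tomography, known as Nakajima's problem (see \cite{CFG} and \cite{G}).

\begin{conj}\label{conj}
A convex body in $\mathbb{R}^N$, $N\geq3$, of constant width and constant brightness is a ball.
\end{conj}

For $N=3$, the conjecture was proved by Nakajima \cite{N} in 1926 for smooth bodies, and by Howard \cite{H} for arbitrary ones. Chakerian \cite{Ch} treated smooth bodies in three-dimensional normed spaces. In higher dimensions, Howard and Hug replaced brightness by the volume of $k$-dimensional projections. They obtained the corresponding statement for $2\leq k\leq N-2$ when the body is of class $C^2_+$ \cite{HH1}, and for $2\leq k<(N+1)/2$ and $(k,N)=(3,5)$ in general \cite{HH2}. These results do not include $k=N-1$. To our knowledge, Conjecture \ref{conj} is open for every $N\geq4$, even for analytic bodies.

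This article falls short of the full conjecture. It settles the case of bodies whose symmetry group has an orbit of codimension one in the sphere. Before giving the statements, we recall the structure of such orbits.

The symmetry group of $K$ fixes the center of mass, which we place at the origin. If this group acts on $\mathbb{S}^{N-1}$ with cohomogeneity one, then the orbits of its identity component form an isoparametric foliation. The following facts about these foliations are due to Cartan \cite{Ca} and M\"unzner \cite{M} (see also \cite{CR}, Chapter 3).
\begin{itemize}
\item The leaves are the level sets of a homogeneous polynomial $P$ of degree $g\in\{1,2,3,4,6\}$. On the sphere, $P=\cos g\theta$, where $\theta\in[0,\pi/g]$ is the distance to $\{P=1\}$.
\item Along a great circle that leaves $\{P=1\}$ orthogonally, $P=\cos gt$, where $t$ is the arc length.
\item For $0<\theta<\pi/g$, the eigenvalues of the Hessian of $\theta$ on the tangent space of the leaf are $\cot(\theta+j\pi/g)$, $0\leq j<g$.
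\item If $g=3$, these eigenvalues have a common multiplicity $m\in\{1,2,4,8\}$, and $N=3m+2$.
\end{itemize}
The model for $g=3$ is the space of traceless Hermitian $3\times3$ matrices over the reals, complex numbers, quaternions or octonions. There $P$ is a multiple of the determinant, and a body is invariant when membership in it depends only on the eigenvalues.

The main result is the following:

\begin{theorem}\label{main}
Let $K\subset\mathbb{R}^N$, $N\geq3$, be a convex body of constant width and constant brightness. If $h_K$ is constant on the leaves of an isoparametric foliation of $\mathbb{S}^{N-1}$, then $K$ is a ball. In particular, this holds if the symmetry group of $K$ acts on $\mathbb{S}^{N-1}$ with cohomogeneity one.
\end{theorem}

\begin{rmk}
{\rm The case of even $g$ is trivial. The case $g=1$, that of bodies of revolution, has a short proof which we do not claim as new. The content of Theorem \ref{main} is the case $g=3$, which occurs in dimensions $5$, $8$, $14$ and $26$.}
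\end{rmk}

In the first of these dimensions, Theorem \ref{main} leaves very little symmetry for a smooth counterexample:

\begin{theorem}\label{five}
Let $K\subset\mathbb{R}^5$ be a convex body of constant width and constant brightness, with $h_K\in C^2(\mathbb{S}^4)$. If the symmetry group of $K$ has dimension at least two, then $K$ is a ball.
\end{theorem}

For a smooth body, let $f_K(\xi)$ be the product of the principal radii of curvature at the point with outer normal $\xi$. Suppose that $K$ has constant width $2$. The classical argument in $\mathbb{R}^3$ finds an umbilic point, observes that
\begin{equation}\label{umbilic}
f_K(\xi)+f_K(-\xi)\geq2
\end{equation}
there, and uses constant brightness only afterwards. Our last result shows that there may be no such direction when $g=3$:

\begin{theorem}\label{example}
There is a convex body $K\subset\mathbb{R}^5$ of constant width $2$, with real analytic and positively curved boundary, which is invariant under the irreducible action of $SO(3)$ and satisfies $f_K(\xi)+f_K(-\xi)<2$ for all $\xi\in\mathbb{S}^4$.
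\end{theorem}

\begin{rmk}
{\rm The proof of Theorem \ref{main} therefore differentiates the brightness equation. That step (Proposition \ref{ode}) adapts Hilbert's lemma on the extrema of principal curvatures \cite{Hi}. The idea of building homogeneous functions with indefinite Hessian from Cartan's cubic, used in Theorem \ref{example}, appears in the work of Nadirashvili, Tkachev and Vl\u{a}du\c{t} \cite{NTV}.}
\end{rmk}

\section{Auxiliary results}

In this section, $K$ has constant brightness and constant width, normalized to be $2$. We write
$$h=h_K-1,\qquad S=\nabla^2h+hI,$$
where $\nabla^2$ is the Hessian of the round sphere. The function $h$ is odd. We begin with a standard reformulation of the hypotheses (see \cite{H} and \cite{HH2}).

\begin{lemma}\label{basic}
The function $h$ is of class $C^{1,1}$, and $-I\leq S\leq I$ almost everywhere. There is a constant $\beta\in(0,1]$ such that
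\begin{equation}\label{bright}
\det(I+S)+\det(I-S)=2\beta\quad\text{almost everywhere.}
\end{equation}
If $\beta=1$, then $K$ is a ball.
\end{lemma}

\begin{proof}
The $1$-homogeneous extensions of $1+h$ and $1-h$ are the support functions of $K$ and $-K$. Both are convex, which gives the first two assertions. By the area formula, the surface area measure of $K$ has density $\det(I+S)$.

The brightness of $K$ is half the cosine transform of this measure, and the cosine transform is injective on even measures \cite{G}. Hence the even part of the density is a constant $\beta>0$, which is \eqref{bright}.

The surface area of $K$ is then $\beta|\mathbb{S}^{N-1}|$. By the Alexandrov--Fenchel inequalities, balls are the only maximizers of surface area among convex bodies of given mean width \cite[Chapter 7]{S}. The remaining assertions follow.
\end{proof}

For the rest of this section, assume that $h$ is constant on the leaves of an isoparametric foliation with $g=3$, and that $\beta<1$. Define $B\in(0,1)$ and $\tau_0>0$ by
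\begin{equation}\label{tau0}
B^m=\beta,\qquad \cosh^2\tau_0\,\cosh2\tau_0=\frac1B.
\end{equation}

Restricting $h$ to a normal great circle, we regard it as an even $C^{1,1}$ function of $\theta\in\mathbb{R}$. Since $P$ and $h$ are odd on the sphere, $h(\pi/3-\theta)=-h(\theta)$. In particular,
$$h'(0)=0,\qquad h(\pi/6)=0.$$
Replacing $K$ by $-K$ if necessary, we assume that $a:=h(0)\geq0$.

For $0<\theta\leq\pi/6$, let
$$c_1=\cot\theta,\qquad c_2=\cot(\theta+\pi/3),\qquad c_3=\cot(\theta+2\pi/3).$$
These numbers satisfy
\begin{equation}\label{order}
c_1\geq-c_3>c_2\geq0,\qquad\text{and}\qquad c_1>\cot3\theta>c_2\ \ \text{if }\theta<\pi/6.
\end{equation}
The eigenvalues of $S$ are
$$\rho=h''+h,\qquad s_j=h+c_jh'\quad(j=1,2,3),$$
where each $s_j$ has multiplicity $m$. By Lemma \ref{basic}, $|\rho|\leq1$ almost everywhere, and the continuous functions $s_j$ take values in $[-1,1]$.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $s_1,s_2,s_3$, and set
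$$Q_\pm=(1\pm s_1)(1\pm s_2)(1\pm s_3).$$
Equation \eqref{bright} becomes
\begin{equation}\label{reduced}
(1+\rho)Q_+^m+(1-\rho)Q_-^m=2B^m.
\end{equation}

\begin{lemma}
Let $k=2(\cos\theta-\cos3\theta)/\sin3\theta$. For $0<\theta<\pi/6$ we have
\begin{align}
s_j'&=(\rho-s_j)c_j\quad\text{almost everywhere},\label{ds}\\
Q_+-Q_-&=2(e_1+e_3),\label{dQ}\\
e_1&=3(h+h'\cot3\theta),\label{e1}\\
e_2&=2he_1-3(h^2+h'^2),\label{e2}\\
\left(h\cos^{-1/3}3\theta\right)'&=\tfrac13\,e_1\tan3\theta\,\cos^{-1/3}3\theta,\label{mono}\\
s_2+s_3&=2h-kh',\label{sum}\\
1+\tfrac13k\tan3\theta&\geq\cos^{-1/3}3\theta.\label{trig}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{ds} follows from $c_j'=-1-c_j^2$, and \eqref{dQ} from expanding the products. Identities \eqref{e1} and \eqref{e2} follow from
$$c_1+c_2+c_3=3\cot3\theta,\qquad c_1c_2+c_2c_3+c_3c_1=-3,$$
and \eqref{mono} is a restatement of \eqref{e1}. For \eqref{sum}, note that
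$$-c_2-c_3=\frac{\sin2\theta}{\sin(\pi/3-\theta)\sin(\pi/3+\theta)}=\frac{4\sin\theta\sin2\theta}{\sin3\theta}=k.$$
Finally, the arithmetic--geometric mean inequality and $\cos^2\theta\geq\cos3\theta$ give
$$1+\tfrac13k\tan3\theta=\frac{\cos3\theta+2\cos\theta}{3\cos3\theta}\geq\frac{(\cos3\theta\cos^2\theta)^{1/3}}{\cos3\theta}\geq\cos^{-1/3}3\theta.\qedhere$$
\end{proof}

Equation \eqref{reduced} determines $h''$ except on the set
$$Z=\{\theta\in(0,\pi/6];\ Q_+(\theta)=Q_-(\theta)\}.$$
Off $Z$, it expresses $h''$ as a smooth function of $(\theta,h,h')$, so $h$ is smooth there. At $\theta=\pi/6$ we have $s_2=0$ and $s_3=-s_1$, so $\pi/6\in Z$. The first proposition bounds the $s_j$ from above on $Z$.

\begin{proposition}\label{degenerate}
At each point of $Z$,
\begin{equation}\label{bound1}
|s_1|<\tanh2\tau_0.
\end{equation}
If, moreover, $s_2$ and $s_3$ are positive at that point, then
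\begin{equation}\label{bound2}
s_2+s_3<2\tanh\tau_0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{reduced} and $|\rho|\leq1$, the number $B$ lies between $Q_+$ and $Q_-$ almost everywhere. By continuity, this holds everywhere. Thus $Q_+=Q_-=B>0$ on $Z$, and we may write $s_j=\tanh t_j$ there. The equations $Q_+/Q_-=1$ and $Q_+Q_-=B^2$ read
$$t_1+t_2+t_3=0,\qquad \cosh t_1\cosh t_2\cosh t_3=\frac1B.$$

If $t_2=t_3$, then $h'=0$. All the $t_j$ are then equal, hence zero, which contradicts $B<1$. Therefore
$$\cosh t_2\cosh t_3=\frac{\cosh t_1+\cosh(t_2-t_3)}{2}>\cosh^2\frac{t_1}{2}.$$
Comparing with \eqref{tau0}, we get $|t_1|<2\tau_0$, which is \eqref{bound1}. If $t_2,t_3>0$, the concavity of $\tanh$ on $[0,\infty)$ gives $s_2+s_3\leq2\tanh(|t_1|/2)$, and \eqref{bound2} follows.
\end{proof}

Next we obtain bounds in the opposite direction at $\theta=0$. Since
$$0=h(\pi/6)=a\cos\frac\pi6+\int_0^{\pi/6}\rho(t)\sin\left(\frac\pi6-t\right)dt,$$
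we have $a\leq2/\sqrt3-1<1$. Write $a=\tanh\tau$, with $\tau\geq0$.

\begin{proposition}\label{focal}
The following statements hold.
\begin{enumerate}
\item[(i)] $\tau\geq\tau_0$, and $s_1$ has a limit $s_*$ as $\theta\to0$.
\item[(ii)] The limit of $Q_+-Q_-$ as $\theta\to0$ has the same sign as $s_*+\tanh2\tau$.
\item[(iii)] If $s_*<a$, then $s_2+s_3>2a$ for all small $\theta>0$.
\item[(iv)] The set $Z$ has a least element.
\end{enumerate}
\end{proposition}

\begin{proof}
For $s\in[-1,1]$, let
$$q_\pm(s)=(1\pm s)(1\pm a)^2,\qquad E(s)=(1+s)q_+(s)^m+(1-s)q_-(s)^m.$$
The function $E$ is strictly convex, and $E'=(m+1)(q_+^m-q_-^m)$. The difference $q_+-q_-$ is increasing and vanishes at $s=-\tanh2\tau$. Therefore
\begin{equation}\label{minE}
\min E=E(-\tanh2\tau)=2\left(\cosh^2\tau\,\cosh2\tau\right)^{-m}.
\end{equation}

As $\theta\to0$, we have $s_2=a+O(\theta)$ and $s_3=a+O(\theta)$. So \eqref{reduced} can be written as
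$$E(s_1)+\frac{\rho-s_1}{m+1}E'(s_1)=2B^m+O(\theta).$$
By \eqref{ds}, this is a divergence identity:
$$\left(\sin^{m+1}\theta\;E(s_1)\right)'=(m+1)\sin^m\theta\cos\theta\,\left(2B^m+O(\theta)\right).$$
Integrating from $0$, we find that $E(s_1)\to2B^m$ as $\theta\to0$. Together with \eqref{minE} and \eqref{tau0}, this gives $\tau\geq\tau_0$. Since $s_1$ is continuous and $E$ takes the value $2B^m$ at most twice, $s_1$ converges. This proves (i). Statement (ii) follows because $Q_\pm\to q_\pm(s_*)$.

From $h'=(s_1-h)\tan\theta$ we obtain
$$h'=(s_*-a)\theta+o(\theta),\qquad h=a+\tfrac12(s_*-a)\theta^2+o(\theta^2).$$
Since $k=\frac83\theta+o(\theta)$, identity \eqref{sum} yields
$$s_2+s_3=2a+\tfrac53(a-s_*)\theta^2+o(\theta^2),$$
which proves (iii).

For (iv), note that $Z$ is nonempty and closed in $(0,\pi/6]$. It remains to show that it does not accumulate at $0$. If $s_*\geq a$, this follows from (ii), because $a>0$ by (i). If $s_*<a$, then $s_2$ and $s_3$ are positive for small $\theta$, and $s_2+s_3>2\tanh\tau_0$ by (i) and (iii). Such $\theta$ do not belong to $Z$, by \eqref{bound2}.
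\end{proof}

The last proposition is the analogue of Hilbert's lemma.

\begin{proposition}\label{ode}
Let $J\subset(0,\pi/6)$ be an open interval on which $Q_+<Q_-$ and $h'<0$. On $J$, define
$$D=Q_-^m-Q_+^m,\qquad w=(s_1-\rho)D,$$
$$U_j=\frac{1+s_1}{1+s_j}\,Q_+^m-\frac{1-s_1}{1-s_j}\,Q_-^m\qquad(j=2,3).$$
Then
\begin{equation}\label{dw}
w'+\left((m+1)c_1-m\,\frac{U_2c_2+U_3c_3}{D}\right)w>0.
\end{equation}
\end{proposition}

\begin{proof}
Since $h'<0$ and $Q_->0$, we have $-1\leq s_1<s_2<s_3<1$. In particular, $U_2$ and $U_3$ are well defined. The same inequalities and $0\leq Q_+<Q_-$ show that
\begin{equation}\label{signU}
U_3<U_2<0.
\end{equation}

Consider the polynomial in $s_1,s_2,s_3$
$$\Phi=(1+s_1)Q_+^m+(1-s_1)Q_-^m.$$
By \eqref{reduced}, $w=2B^m-\Phi$. The partial derivatives of $\Phi$ with respect to $s_1$, $s_2$ and $s_3$ are $-(m+1)D$, $mU_2$ and $mU_3$. Using \eqref{ds}, we get
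$$w'=(m+1)D(\rho-s_1)c_1-m\sum_{j=2,3}U_j(\rho-s_j)c_j.$$
Now substitute $\rho-s_j=-w/D-(s_j-s_1)$. The left-hand side of \eqref{dw} becomes
$$m\sum_{j=2,3}U_j(s_j-s_1)c_j=m\Big(|U_3|(s_3-s_1)|c_3|-|U_2|(s_2-s_1)c_2\Big).$$
This is positive by \eqref{signU}, \eqref{order} and $s_3-s_1>s_2-s_1>0$.
\end{proof}

\section{Proof of the theorems}

We first prove Theorem \ref{main}. Normalize the width to be $2$. If $g$ is even, then $P$ is even, so $h$ is both even and odd. Thus $h=0$ and $K$ is a ball.

If $g=1$, the eigenvalues of $S$ are $h''+h$ and $s=h+h'\cot\theta$, the latter with multiplicity $N-2$. By \eqref{bright} and continuity, $\beta$ lies between $(1+s)^{N-2}$ and $(1-s)^{N-2}$ for every $\theta\in(0,\pi)$. Since $s(\pi/2)=0$, we get $\beta=1$, and Lemma \ref{basic} applies.

Suppose now that $g=3$, and assume for a contradiction that $\beta<1$. We use the notation of Section 2. Let $\omega=\min Z$, which exists by Proposition \ref{focal}. The function $Q_+-Q_-$ has a fixed sign on $(0,\omega)$, and we treat the two signs separately.

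\medskip
\noindent\emph{Case 1: $Q_+>Q_-$ on $(0,\omega)$.} We will contradict \eqref{bound2}. By Proposition \ref{focal}, $a>0$ and
$$s_*\geq-\tanh2\tau=-\frac{2a}{1+a^2}>-2a.$$
Hence $e_1$ tends to $s_*+2a>0$ as $\theta\to0$. Since $e_1(\pi/6)=0$, the function $e_1$ has a first zero $\theta_1\in(0,\pi/6]$. By \eqref{mono},
\begin{equation}\label{lower}
h\geq a\cos^{1/3}3\theta\qquad\text{on }[0,\theta_1].
\end{equation}
As $h$ is Lipschitz and vanishes at $\pi/6$, this forces $\theta_1<\pi/6$.

At $\theta_1$, identity \eqref{e1} gives $s_j=h(1-c_j\tan3\theta_1)$. By \eqref{order}, $s_1<0<s_2<s_3$ there, so $e_3<0$. Then \eqref{dQ} shows that $Q_+(\theta_1)<Q_-(\theta_1)$. Consequently $\omega<\theta_1$.

We now evaluate everything at $\theta=\omega$, where $h>0$ and $e_1>0$. First, $s_2>0$. This is clear if $h'\geq0$, while for $h'<0$ we have $s_2>e_1/3$ by \eqref{order} and \eqref{e1}. Next, \eqref{dQ} and $|s_1s_3|\leq1$ give
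$$e_1=-e_3\leq s_2.$$
It follows that
$$2h+(c_1+c_3)h'=s_1+s_3\leq0.$$
Since $c_1+c_3\geq0$, we conclude that $h'<0$. Therefore $s_3>s_2>0$ and $e_1\leq s_2\leq h$. By \eqref{e1}, the last inequality says that
$$-h'\geq\tfrac23\,h\tan3\omega.$$
Combining this with \eqref{sum}, \eqref{trig} and \eqref{lower}, we find
$$s_2+s_3\geq2h\left(1+\tfrac13k\tan3\omega\right)\geq2h\cos^{-1/3}3\omega\geq2a\geq2\tanh\tau_0.$$
This contradicts \eqref{bound2}.

\medskip
\noindent\emph{Case 2: $Q_+<Q_-$ on $(0,\omega)$.} We will contradict \eqref{bound1}. By Proposition \ref{focal},
\begin{equation}\label{start}
s_*\leq-\tanh2\tau\leq-\tanh2\tau_0.
\end{equation}
In particular $s_*<a$, so $h'=(s_1-h)\tan\theta$ is negative near $0$. Let $J=(0,\omega')$ be the largest interval of this form in $(0,\omega)$ on which $h'<0$. Proposition \ref{ode} applies on $J$, and \eqref{ds} gives
\begin{equation}\label{s1w}
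s_1'=-\frac{c_1w}{D}.
\end{equation}

We claim that $w$ is positive at points arbitrarily close to $0$. Suppose first that $s_*<-\tanh2\tau$. By Proposition \ref{focal}(ii), $D$ is bounded away from zero near $0$, so the function $b=m(U_2c_2+U_3c_3)/D$ is bounded there. By \eqref{dw}, the function
$$w\,\sin^{m+1}\theta\,\exp\left(-\int_0^\theta b\right)$$
is strictly increasing near $0$. It tends to $0$ as $\theta\to0$, because $w$ is bounded. Hence $w>0$ near $0$.

Suppose instead that $s_*=-\tanh2\tau$. For small $\theta$, write $s_j=\tanh t_j$, with $t_j>0$, for $j=2,3$. Proposition \ref{focal}(iii) and the concavity of $\tanh$ give $t_2+t_3>2\tau$. Since $Q_+<Q_-$, we obtain
$$\frac{1+s_1}{1-s_1}<e^{-2(t_2+t_3)}<e^{-4\tau}.$$
That is, $s_1<-\tanh2\tau=s_*$ for all small $\theta$. So $s_1'<0$ at points arbitrarily close to $0$, and $w>0$ at these points by \eqref{s1w}. The claim is proved.

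By \eqref{dw}, $w'>0$ at every zero of $w$. Together with the claim, this shows that $w>0$ on all of $J$. Thus $\rho<s_1<h$ on $J$, so $h''<0$ there. It follows that $h'(\omega')<0$, and hence $\omega'=\omega$.

By \eqref{s1w}, $s_1$ is decreasing on $(0,\omega)$, and \eqref{start} gives
$$s_1(\omega)<s_*\leq-\tanh2\tau_0.$$
This contradicts \eqref{bound1}.

Both cases are impossible, so $\beta=1$ and $K$ is a ball. This completes the proof of Theorem \ref{main}.

\medskip
We turn to Theorem \ref{five}. Normalize the width to be $2$, and let $G\subset SO(5)$ be the identity component of the symmetry group. Since $h\in C^2$, equation \eqref{bright} holds at every point. It suffices to find one point at which its left-hand side equals $2$.

A compact connected Lie group of dimension at least two either has rank at least two or is locally isomorphic to $SU(2)$. In the second case, $\mathbb{R}^5$ splits into irreducible summands of dimensions $4+1$, $3+1+1$ or $5$.

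Suppose that $G$ has rank two, or that the splitting is $4+1$. In suitable coordinates $(z,y)\in\mathbb{R}^4\times\mathbb{R}$, the group $G$ contains the map $(z,y)\mapsto(-z,y)$. The $1$-homogeneous extension $H$ of $h$ is then odd in $y$. So on the hyperplane $y=0$, the only second derivatives of $H$ that can be nonzero are the $\partial_{z_i}\partial_yH$. These vanish at a maximum point of the $0$-homogeneous function $\partial_yH(\cdot,0)$. At that point $S=0$, and hence $\beta=1$.

Suppose that the splitting is $3+1+1$. Along the circle fixed by $G$, the tensor $S$ commutes with $SO(3)$, so its eigenvalues are $\lambda,\lambda,\lambda,\mu$. The continuous function $\lambda$ is odd, so it vanishes somewhere on the circle. There $2\beta=(1+\mu)+(1-\mu)=2$.

In the remaining case, $G=SO(3)$ acts by conjugation on traceless symmetric $3\times3$ matrices. This action has cohomogeneity one on $\mathbb{S}^4$, and Theorem \ref{main} applies. This proves Theorem \ref{five}.

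\medskip
Finally, we prove Theorem \ref{example}. Take $g=3$ and $m=1$, and let $h=F(P)$ for an odd analytic function $F$. Identities \eqref{e1} and \eqref{e2} do not use constant brightness. Since $P=\cos3\theta$, they give
$$e_1=3(F-3PF'),\qquad e_2=2Fe_1-3F^2-27(1-P^2)F'^2.$$
Also, $\rho=9(1-P^2)F''-9PF'+F$. The second elementary symmetric function of $S$ is $\sigma_2(S)=\rho e_1+e_2$, so
\begin{equation}\label{sigma2}
\sigma_2(S)=27(1-P^2)\left(F''(F-3PF')-F'^2\right)+9(F-3PF')^2-3F^2.
\end{equation}
By continuity, this holds on the whole sphere.

For a constant $\Lambda>0$, define $F$ implicitly by
$$F\sqrt{1+F^2}=\Lambda P,$$
and put $q=F^2$. Differentiating this relation, we find
$$F-3PF'=-F\,\frac{2+q}{1+2q},\qquad F''(F-3PF')-F'^2=-\Lambda^2\,\frac{1-q+q^2+2q^3}{(1+2q)^4}.$$
Moreover, $\Lambda^2(1-P^2)=\Lambda^2-q-q^2\geq0$. Thus \eqref{sigma2} becomes
$$\sigma_2(S)=-27(\Lambda^2-q-q^2)\,\frac{1-q+q^2+2q^3}{(1+2q)^4}+3q\left(3\left(\frac{2+q}{1+2q}\right)^2-1\right).$$

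The polynomial $1-q+q^2+2q^3$ is positive for $q\geq0$. For $q\geq10$, the first term is therefore nonpositive, and the second is negative. For $q\leq10$, the second term is at most $330$, while the first tends uniformly to $-\infty$ as $\Lambda\to\infty$. So we may fix $\Lambda$ such that $\sigma_2(S)<0$ on $\mathbb{S}^4$.

For small $\varepsilon>0$ we have $I+\varepsilon S>0$. Hence $1+\varepsilon h$ is the support function of an $SO(3)$-invariant body $K$ of constant width $2$, with analytic and positively curved boundary. Decreasing $\varepsilon$ if necessary, we obtain
$$f_K(\xi)+f_K(-\xi)=2+2\varepsilon^2\sigma_2(S)+2\varepsilon^4\det S<2$$
for all $\xi\in\mathbb{S}^4$. This proves Theorem \ref{example}.

\begin{rmk}
{\rm The proof of Theorem \ref{main} depends on the reduction to one variable. It is this reduction that makes all but one of the eigenvalues of $S$ depend only on $h$ and $h'$. We do not know how to replace Propositions \ref{degenerate} and \ref{ode} without it. Theorem \ref{example} shows that a proof of Conjecture \ref{conj} in $\mathbb{R}^5$ cannot consist of finding, for every body of constant width, a direction satisfying \eqref{umbilic}.}
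\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ca} \'E. Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. 45 (1939), 335--367.

\bibitem{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, 2015.

\bibitem{Ch} G. D. Chakerian, \emph{Sets of constant relative width and constant relative brightness}, Trans. Amer. Math. Soc. 129 (1967), 26--37.

\bibitem{CFG} H. T. Croft, K. J. Falconer and R. K. Guy, \emph{Unsolved Problems in Geometry}, Springer, 1991.

\bibitem{G} R. J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, 2006.

\bibitem{Hi} D. Hilbert, \emph{Ueber Fl\"achen von constanter Gaussscher Kr\"ummung}, Trans. Amer. Math. Soc. 2 (1901), 87--99.

\bibitem{H} R. Howard, \emph{Convex bodies of constant width and constant brightness}, Adv. Math. 204 (2006), 241--261.

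\bibitem{HH1} R. Howard and D. Hug, \emph{Smooth convex bodies with proportional projection functions}, Israel J. Math. 159 (2007), 317--341.

\bibitem{HH2} R. Howard and D. Hug, \emph{Nakajima's problem: convex bodies of constant width and constant brightness}, Mathematika 54 (2007), 15--24.

\bibitem{M} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren I, II}, Math. Ann. 251 (1980), 57--71, and 256 (1981), 215--232.

\bibitem{NTV} N. Nadirashvili, V. Tkachev and S. Vl\u{a}du\c{t}, \emph{A non-classical solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math. 231 (2012), 1589--1597.

\bibitem{N} S. Nakajima, \emph{Eine charakteristische Eigenschaft der Kugel}, Jber. Deutsch. Math.-Verein. 35 (1926), 298--300.

\bibitem{S} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}
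\end{document}
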